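\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\area}{area}
\newcommand{\rankan}{\rank_{\mathrm{an}}}
\newcommand{\DD}{\mathcal{D}_{A,B}(\alpha;X)}

\title[Twists with a point of almost minimal height]{An elementary approach to the average rank of quadratic twists with a point of almost minimal height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Petit's theorem that the positive quadratic twists of an elliptic curve over $\mathbb{Q}$ with a nontorsion point of almost minimal height have average analytic rank greater than one. The counting is elementary, covers a wider range of heights and allows rational $2$-torsion. We need one hypothesis, which the original proof uses but the original statement omits: some positive twist has root number $+1$. If twists of both signs are counted, no hypothesis is needed. We also correct the order of magnitude of the family.
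\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{sec:intro}

Let $A$ and $B$ be integers with $\Delta = 4A^3+27B^2 \neq 0$. We consider the elliptic curve
\[ E : y^2 = x^3+Ax+B \]
and its quadratic twists
\[ E_d : dy^2 = x^3+Ax+B, \]
where $d$ is square-free. The analytic rank of $E_d$ is denoted by $\rankan(E_d)$, and its root number by $\omega(E_d) = (-1)^{\rankan(E_d)}$.

According to Goldfeld's conjecture~\cite{Gol}, a proof of which was recently announced in~\cite{OAI}, the twists of analytic rank at least two have density zero when ordered by $|d|$. Things change when twists are selected by the height of their points. Let $\hat h_{E_d}$ be the canonical height, normalised as in~\eqref{eq:height} below, and put
\[ \eta_d(A,B) = \inf\{ \exp \hat h_{E_d}(P) : P \in E_d(\mathbb{Q}) \text{ of infinite order} \}, \]
with $\inf\emptyset = \infty$. Le~Boudec~\cite{LB18} proved that ordering the twists by $\eta_d(A,B)$ produces an average analytic rank exceeding one. Since $\eta_d(A,B) \gg |d|^{1/8}$ (see~\cite[Section~2.2]{LB16}), the set
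\[ \DD = \{ 1 \leq d \leq X : d \text{ square-free},\ \eta_d(A,B) \leq d^{1/8+\alpha} \} \]
describes, for small $\alpha>0$, the twists with a point of almost minimal height. The main theorem of Petit~\cite[Theorem~1]{Pet} asserts that
\begin{equation} \label{eq:main}
\liminf_{X\to\infty} \frac{1}{\#\DD} \sum_{d \in \DD} \rankan(E_d) > 1
\end{equation}
when $\alpha \in (0,1/120)$ and $x^3+Ax+B$ is irreducible.

Let us call $E$ \emph{exceptional} if $\omega(E_d)=-1$ for every square-free $d \geq 1$. Such a curve must have square conductor and integral $j$-invariant (Lemma~\ref{lem:criterion}). We prove the following, with no irreducibility assumption.

\begin{theorem} \label{thm:main}
If $E$ is not exceptional, then \eqref{eq:main} holds for every $\alpha \in (0,1/8)$.
\end{theorem}

The exclusion of exceptional curves is the one respect in which Theorem~\ref{thm:main} falls short of the statement printed in~\cite{Pet}, and the proof given there does not cover them either. In~\cite[Section~4]{Pet}, the factor $\chi_d(-N_E)$ governing $\omega(E_d)$ is said to take both signs because $-N_E$ is not a square, $N_E$ being the conductor. However, $\chi_d(-1)=1$ for $d>0$, so this step requires that $N_E$ itself is not a square. Exceptional curves with irreducible cubic do exist, for instance $y^2=x^3-444x+2738$ (Lemma~\ref{lem:example}). For them every rank in~\eqref{eq:main} is odd, so \eqref{eq:main} would mean that twists of analytic rank at least \emph{three} make a positive contribution to the average. This goes against the usual minimalist expectation (compare~\cite[Conjecture~1]{LB18}). We therefore expect \eqref{eq:main} to be false for exceptional curves, although we do not prove this.

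Our argument also gives the size of the family. Let $\lambda$ be the number of irreducible factors of $x^3+Ax+B$ over $\mathbb{Q}$.

\begin{theorem} \label{thm:size}
For every $E$ and every $\alpha \in (0,1/8)$, we have $\#\DD \asymp X^{1/2} (\log X)^{\lambda+1}$.
\end{theorem}

This disagrees with the asymptotic formula in~\cite[Theorem~1]{Pet0}, which has the exponent $\lambda$ and on which \cite{Pet} relies. (We refer throughout to the arXiv versions.) The relevant $d$ are square-free parts of values of $z(u^3+Auz^2+Bz^3)$, and the square divisors of each of the $\lambda+1$ irreducible factors of this form contribute one logarithm. The twists used in~\cite{Pet} involve square divisors of $z$ only. There are $O(X^{1/2}\log X)$ of them by~\cite[Proposition~4]{Pet}, so they have density zero in $\DD$, and we have to use a larger family.

When $d$ takes both signs, as in~\cite{LB18}, no curve has to be excluded.

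\begin{corollary} \label{cor:signed}
For every $E$ and every $\alpha \in (0,1/8)$, the inequality~\eqref{eq:main} holds with $\DD$ replaced by the set of square-free $d \in \mathbb{Z}$ with $|d| \leq X$ and $\eta_d(A,B) \leq |d|^{1/8+\alpha}$.
\end{corollary}

Like Le~Boudec and Petit, we follow Gouv\^ea and Mazur~\cite{GM} in forcing analytic rank at least two by combining a rational point with the root number $+1$. The simplification lies in the counting. The proof in~\cite{Pet} uses the asymptotic formula of~\cite{Pet0}, a second moment estimate resting on Salberger's determinant method~\cite{Sal} and on the lines of a family of quartic surfaces, and an asymptotic square-free sieve in three variables. We replace these by a union bound and one standard lemma on areas of triangles. The second moment disappears because we keep only those $d$ having a large divisor with boundedly many prime factors, and such $d$ are represented a bounded number of times. This idea goes back to Erd\H{o}s and Mahler~\cite{EM}, and was applied to twists by Stewart and Top~\cite{ST}. They combine it with bounds for Thue equations, which are not needed here because our points are small. The use of lattices for large square factors is due to Greaves~\cite{Gre}, and the congruence fixing the root number is adapted from~\cite[Section~4]{Pet}.

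\subsection*{Organisation of the paper}
Section~\ref{sec:proof} derives the results above from an upper bound and a lower bound, which are proved in Sections~\ref{sec:upper} and~\ref{sec:sieve} respectively. Section~\ref{sec:exc} discusses the exceptional curves and plays no part in these proofs.

\section{The proof of Theorem~\ref{thm:main}} \label{sec:proof}

Implied constants may depend on $A$, $B$, $\alpha$ and the integer $d_0$ of Proposition~\ref{prop:lower}, and $X$ is large in terms of these. The letter $p$ denotes a prime. Besides Mertens' estimates, we use three classical facts.

First, if $P \in E_d(\mathbb{Q})$ has abscissa $u/z$ in lowest terms, then
\begin{equation} \label{eq:height}
\hat h_{E_d}(P) = \tfrac12 \log\max\{|u|,|z|\} + O(1)
\end{equation}
uniformly in $d$ (see~\cite[Lemma~3]{LB16}), and torsion points have height zero. Second, by Kolyvagin's theorem~\cite{Kol} and modularity~\cite{BCDT}, an elliptic curve over $\mathbb{Q}$ with a rational point of infinite order has analytic rank at least one. Third, if $C/\mathbb{Q}$ is an elliptic curve of conductor $N$ and $D$ is a fundamental discriminant coprime to $N$, with Kronecker character $\chi_D$, then
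\begin{equation} \label{eq:sign}
\omega(C_D) = \chi_D(-N)\, \omega(C)
\end{equation}
(see~\cite[Section~2.4]{CKD}).

Put
\[ F(u,z) = u^3+Auz^2+Bz^3, \qquad G(u,z) = zF(u,z), \]
and let $\rho(m)$ be the number of zeros of $G$ in $\mathbb{P}^1(\mathbb{Z}/m\mathbb{Z})$. The function $\rho$ is multiplicative. The zeros modulo $p^k$ are $(1:0)$ and the points $(x:1)$ with $p^k \mid F(x,1)$, so Hensel's lemma gives, for all $k \geq 1$,
\begin{equation} \label{eq:rho}
1 \leq \rho(p) \leq 4, \qquad \rho(p^k) = \rho(p) \text{ if } p \nmid \Delta, \qquad \rho(p^k) \ll 1
\end{equation}
(for the last bound see also~\cite[Corollary~2]{Ste}). Both of our estimates are expressed in terms of
\[ \Pi(X) = \prod_{p \leq X} \Big( 1 + \frac{\rho(p)}{p} \Big). \]

\begin{proposition} \label{prop:upper}
For $\alpha \in (0,1/8)$, we have $\#\DD \ll X^{1/2}\, \Pi(X)$.
\end{proposition}

\begin{proposition} \label{prop:lower}
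For $\alpha > 0$ and square-free $d_0 \geq 1$, we have
\[ \#\{ d \in \DD : \omega(E_d) = \omega(E_{d_0}) \} \gg X^{1/2}\, \Pi(X). \]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $d_0$ with $\omega(E_{d_0})=1$. Every $d \in \DD$ has $\rankan(E_d) \geq 1$. By the two propositions, a positive proportion of these $d$ have $\omega(E_d)=1$, and hence $\rankan(E_d) \geq 2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
The propositions, with $d_0=1$, give $\#\DD \asymp X^{1/2}\Pi(X)$. By the prime ideal theorem, if an irreducible polynomial has $r(p)$ roots modulo $p$, then $\sum_{p\leq X} r(p)/p = \log\log X + O(1)$. Applying this to each factor of $F(x,1)$ and counting the zero $(1:0)$, we find $\log \Pi(X) = (\lambda+1)\log\log X + O(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:signed}]
The negative twists of $E$ are the positive twists of $E_{-1}$, which has the model $y^2=x^3+Ax-B$. By Theorem~\ref{thm:size}, the two signs of $d$ contribute sets of comparable size, and all ranks involved are at least one. For a prime $\ell \equiv -1 \bmod 8N_E$, formula~\eqref{eq:sign} gives $\omega(E_{-\ell}) = -\omega(E)$. So Theorem~\ref{thm:main} applies to at least one of $E$ and $E_{-1}$.
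\end{proof}

\section{The upper bound} \label{sec:upper}

Here we prove Proposition~\ref{prop:upper}. Call $(u,z) \in \mathbb{Z}^2$ \emph{primitive} if $z \geq 1$ and $\gcd(u,z)=1$. The next lemma is a form of a well-known bound for primitive lattice points (compare~\cite{HB}). It will be used three times.

\begin{lemma} \label{lem:triangles}
Let $m \geq 1$ and let $K \subset \mathbb{R}^2$ be a compact convex set containing the origin. The number of primitive pairs $(u,z) \in K$ with $m \mid G(u,z)$ is at most
\[ \rho(m) \Big( 1 + \frac{2\area(K)}{m} \Big). \]
\end{lemma}

\begin{proof}
Suppose that $r$ of these pairs reduce to the same point of $\mathbb{P}^1(\mathbb{Z}/m\mathbb{Z})$. They lie on distinct rays in the upper half-plane, and we order them by argument. The determinant of two consecutive pairs is a nonzero multiple of $m$, so together with the origin they span a triangle of area at least $m/2$. These $r-1$ triangles lie in $K$ and have disjoint interiors. Hence $r \leq 1+2\area(K)/m$.
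\end{proof}

For the rest of the paper we write
\[ T_n = X^{1/4} n^{1/2}. \]

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $d \in \DD$. By~\eqref{eq:height}, there is a point $(u/z,y) \in E_d(\mathbb{Q})$ with $y \neq 0$, with $(u,z)$ primitive and with $|u|,z \ll d^{1/4+2\alpha}$. Putting $n=|y|z^2$, we have
\[ G(u,z) = dn^2. \]
As $d$ is square-free, $n$ is an integer and $(u,z)$ determines $d$. Moreover $dn^2 \ll d^{1+8\alpha}$, so $n \ll X^{4\alpha}$. It is therefore enough to count, for each such $n$, the primitive pairs with $n^2 \mid G(u,z)$ in the region
\[ \mathcal{R}_n = \{ (u,z) \in [-X,X]^2 : |G(u,z)| \leq T_n^4 \}. \]

We cover $\mathcal{R}_n$ by convex sets. Since $\Delta \neq 0$, we can write $G = L_1L_2L_3L_4$ with pairwise nonproportional complex linear forms $L_i$. A point of $\mathcal{R}_n$ outside the square $[-T_n,T_n]^2$ satisfies $R/2 < \max\{|u|,|z|\} \leq R$ for some $R = 2^jT_n$ with $1 \leq j \ll \log X$. At this point the larger of any two of the $|L_i|$ is $\gg R$. So three of them are $\gg R$, and for some $i$ the point lies in
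\[ \{ (u,z) \in [-R,R]^2 : |L_i(u,z)| \leq c\,T_n^4/R^3 \}, \]
where $c$ depends only on $G$. This set has area $\ll T_n^4/R^2 = 4^{-j}T_n^2$. Thus $\mathcal{R}_n$ is covered by $O(\log X)$ compact convex sets containing the origin, of total area $O(T_n^2)$.

We apply Lemma~\ref{lem:triangles} to each of them with $m=n^2$. Since $4\alpha<1/2$, we obtain
\[ \#\DD \ll \sum_{n \ll X^{4\alpha}} \rho(n^2) \Big( \log X + \frac{X^{1/2}}{n} \Big) \ll X^{1/2} \sum_{n \leq X} \frac{\rho(n^2)}{n}. \]
By~\eqref{eq:rho}, the last sum is at most $\prod_{p \leq X} (1+\rho(p)/p+O(p^{-2})) \ll \Pi(X)$.
\end{proof}

\section{The lower bound} \label{sec:sieve}

We now prove Proposition~\ref{prop:lower}. All estimates in this section are uniform in $n$ and $p$.

\subsection{Setup}

Put
\[ M = 24!\, d_0 |\Delta|, \qquad \delta = \min\{\alpha, 1/200\}, \qquad Y = X^{1/40}. \]
Fix a closed square $\mathcal{C} \subset (0,1]^2$, with sides parallel to the axes, on which $0<G\leq 1$. A small square around $(1/2,\epsilon)$ will do when $\epsilon>0$ is small.

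Let $\mathcal{N}$ be the set of square-free positive integers $n \leq X^{\delta}$ coprime to $M$. For $n \in \mathcal{N}$, let $\mathcal{B}_n$ be the set of integer pairs $(u,z)$ in the dilated square $T_n\mathcal{C}$ such that
\[ (u,z) \equiv (1, d_0M^2) \bmod d_0M^3, \qquad \gcd(u,z,n)=1, \qquad n^2 \mid G(u,z). \]
For such a pair, both $z/(d_0M^2)$ and $F(u,z)$ are integers congruent to $1$ modulo $M$, and we have $Xn^2 \ll G(u,z) \leq Xn^2$. Hence there is a positive integer $e$ with
\begin{equation} \label{eq:e}
G(u,z) = d_0 e (Mn)^2, \qquad en^2 \equiv 1 \bmod M, \qquad X \ll d_0e \leq X.
\end{equation}
A prime dividing both $u$ and $z$ cannot divide $Mn$, so
\begin{equation} \label{eq:gcd}
p \mid \gcd(u,z) \quad \Longrightarrow \quad p^4 \mid e.
\end{equation}

We call $(u,z) \in \mathcal{B}_n$ \emph{good} if $e$ is square-free and
\begin{equation} \label{eq:smooth}
\prod_{p \mid e,\ p \leq Y} p \leq X^{1/3}.
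\end{equation}
Good pairs are primitive, by~\eqref{eq:gcd}.

\subsection{From good pairs to twists}

\begin{lemma} \label{lem:twists}
If $n \in \mathcal{N}$ and $(u,z) \in \mathcal{B}_n$ is good, then $d=d_0e$ belongs to $\DD$ and satisfies $\omega(E_d)=\omega(E_{d_0})$. Each $d$ arises from $O(1)$ such triples $(n,u,z)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:e}, the integer $d$ is square-free, $X \ll d \leq X$, and $P=(u/z, Mn/z^2)$ lies on $E_d$. By~\eqref{eq:height} we have $\hat h_{E_d}(P) = \frac12\log T_n+O(1) > 0$. So $P$ has infinite order, and
\[ \eta_d(A,B) \ll T_n^{1/2} \leq X^{1/8+\alpha/4} = o(d^{1/8+\alpha}). \]
Thus $d \in \DD$.

The congruence in~\eqref{eq:e} shows that $e \equiv 1 \bmod 8$ and that $e$ is a nonzero square modulo every prime dividing $M$. So $e$ is a positive fundamental discriminant with $\chi_e(p)=1$ for all $p \mid M$. Every prime of bad reduction of $E_{d_0}$ divides $M$, and \eqref{eq:sign} gives $\omega(E_d)=\omega(E_{d_0})$.

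Finally, fix $d$ and let $g$ be the product of the prime factors of $e=d/d_0$ exceeding $Y$. There are at most $40$ of them, so $\rho(g) \leq 4^{40}$, and \eqref{eq:smooth} gives $g \gg X^{2/3}$. Every good pair giving rise to $d$, whatever the value of $n$, satisfies $g \mid G(u,z)$ and lies in the square $[0,X^{1/4+\delta/2}]^2$. This square has area $X^{1/2+\delta} = o(g)$, so there are $O(1)$ such pairs by Lemma~\ref{lem:triangles}. By~\eqref{eq:e}, the pair and $d$ determine $n$.
\end{proof}

\subsection{Counting good pairs}

Let $f(n) = \rho(n)\varphi(n)/n^2$, where $\varphi$ is Euler's function.

\begin{lemma} \label{lem:local}
For $n \in \mathcal{N}$, we have $\#\mathcal{B}_n \asymp X^{1/2} f(n)$. For $p \leq Y$ and $k \in \{1,2\}$, the proportion of pairs in $\mathcal{B}_n$ with $p^k \mid e$ is at most $6p^{-k}$.
\end{lemma}

\begin{proof}
All the conditions involved are congruences to a modulus $q \leq d_0M^3n^2Y^2 = o(T_n)$, and each residue class modulo $q$ contains $(1+o(1))\area(\mathcal{C})T_n^2/q^2$ pairs of $T_n\mathcal{C}$. By the Chinese remainder theorem, it suffices to compute densities one prime at a time.

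For $p \nmid M$ and $j \geq 1$, the pairs with $p \nmid \gcd(u,z)$ and $p^j \mid G(u,z)$ have density
\[ \frac{\rho(p^j)\varphi(p^j)}{p^{2j}} = \frac{\rho(p)(1-1/p)}{p^{j}}. \]
Taking $j=2$ for each $p \mid n$, we get $\#\mathcal{B}_n \asymp T_n^2\rho(n)\varphi(n)/n^3 = X^{1/2}f(n)$.

If $p \mid M$, then $p \nmid e$. If $p \mid n$, the condition $p^k \mid e$ means $p^{k+2} \mid G(u,z)$ and has relative density $p^{-k}$. Otherwise it means $p^k \mid G(u,z)$ and has density at most $4p^{-k}+p^{-2} \leq 5p^{-k}$.
\end{proof}

\begin{lemma} \label{lem:good}
For $n \in \mathcal{N}$, at least a fifth of the pairs in $\mathcal{B}_n$ are good.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}, the mean over $\mathcal{B}_n$ of the logarithm of the product in~\eqref{eq:smooth} is at most
\[ 6 \sum_{p \leq Y} \frac{\log p}{p} = \frac{3}{20}\log X + O(1) \leq \frac16 \log X. \]
So \eqref{eq:smooth} fails for at most half of the pairs. As $e$ is coprime to $24!$, the same lemma shows that the proportion of pairs with $p^2 \mid e$ for some $p \leq Y$ is at most $6\sum_{p>24}p^{-2} \leq 1/4$.

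It remains to count the pairs for which $e$ is divisible by the square of a prime, but only of primes exceeding $Y$. If such a pair is not primitive, then $u$ and $z$ have a common prime factor $p>Y$ by~\eqref{eq:gcd}. This leaves at most $\sum_{p>Y}(T_n/p)^2 \ll T_n^2/Y$ possibilities. If it is primitive and $p^2 \mid e$, then $p^2$ divides one of the coprime positive integers $z$ and $F(u,z)$, so $p \ll T_n^{3/2}$. By Lemma~\ref{lem:triangles} with $K=[0,T_n]^2$ and $m=p^2$, the number of these pairs is
\[ \ll \sum_{Y<p\ll T_n^{3/2}} \Big( 1+\frac{T_n^2}{p^2} \Big) \ll T_n^{3/2} + \frac{T_n^2}{Y} \ll \frac{T_n^2}{Y}. \]
Since $\#\mathcal{B}_n \gg T_n^2/n^3$ and $n^3 \leq X^{3/200} = o(Y)$, both contributions are $o(\#\mathcal{B}_n)$. The proportion of good pairs is therefore at least $1/4-o(1)$.
\end{proof}

\subsection{Summing over $n$}

Lemmas~\ref{lem:twists}, \ref{lem:local} and~\ref{lem:good} give
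\[ \#\{ d \in \DD : \omega(E_d) = \omega(E_{d_0}) \} \gg X^{1/2} \sum_{n \in \mathcal{N}} f(n). \]
Let $Q$ be the product of the primes $p \leq X^{\delta/10}$ not dividing $M$. Since $f(p) = \rho(p)/p+O(p^{-2})$ and $\sum_{X^{\delta/10}<p\leq X} \rho(p)/p \ll 1$, we have
\[ W := \sum_{n \mid Q} f(n) = \prod_{p \mid Q} (1+f(p)) \gg \Pi(X). \]
On the other hand, the bound $f(p) \leq 4/p$ gives
\[ \sum_{n \mid Q} f(n)\log n \leq W \sum_{p \mid Q} f(p)\log p \leq W \Big( \frac{2\delta}{5}\log X+O(1) \Big) \leq \frac{W}{2}\log (X^{\delta}). \]
So the divisors $n>X^{\delta}$ contribute at most half of $W$. The other divisors of $Q$ belong to $\mathcal{N}$, whence $\sum_{n\in\mathcal{N}}f(n) \geq W/2 \gg \Pi(X)$. This proves Proposition~\ref{prop:lower}. \qed

\section{The exceptional curves} \label{sec:exc}

We close by justifying the two claims about exceptional curves made in Section~\ref{sec:intro}. Neither is new. That the root number of a twist may depend only on the sign of $d$ was shown by Rohrlich~\cite{Roh}, and the curve $C$ below is taken from T.~and V.~Dokchitser~\cite{DD}; see also~\cite{CKD}.

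\begin{lemma} \label{lem:criterion}
If $E$ is exceptional, then $N_E$ is a square and $j(E) \in \mathbb{Z}$.
\end{lemma}

\begin{proof}
If $N_E$ is not a square, there is a prime $\ell \equiv 1 \bmod 4$ modulo which $N_E$ is a quadratic nonresidue. Then $\omega(E_\ell)=-\omega(E)$ by~\eqref{eq:sign}, so $E$ is not exceptional. If $p$ divides the denominator of $j(E)$, then some positive twist of $E$ has multiplicative reduction at $p$. Its conductor is not a square, so neither this twist nor $E$ is exceptional.
\end{proof}

\begin{lemma} \label{lem:example}
The cubic $x^3-444x+2738$ is irreducible, and the curve $y^2=x^3-444x+2738$ is exceptional.
\end{lemma}

\begin{proof}
The cubic is Eisenstein at $2$. The curve is the twist by $-6$ of
\[ C : y^2+y=x^3+x^2-12x-17, \]
since $C$ has the model $y^2=x^3-\frac{37}{3}x-\frac{1369}{108}$. It thus suffices to show that all negative twists of $C$ have root number $-1$.

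The curve $C$ has discriminant $37^3$ and $j$-invariant $2^{12}$. So $C$ and $C_{37}$ have good reduction away from $37$, have Kodaira types $\mathrm{III}$ and $\mathrm{III}^*$ at $37$, and both have conductor $37^2$. For these types the local root number at a prime $p \geq 5$ is $\big(\frac{-2}{p}\big)$, by~\cite[Proposition~2]{Roh}, and this equals $-1$ for $p=37$. The real place contributes another factor $-1$, so $\omega(C)=\omega(C_{37})=1$. Every negative twist of $C$ is the twist of $C$ or of $C_{37}$ by a fundamental discriminant $D<0$ coprime to $37$. By~\eqref{eq:sign}, its root number is $\chi_D(-37^2)=-1$.
\end{proof}

\end{document}
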